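# Boolean and nested goals in Strategy Logic: timeline dependences are always 2EXPTIME

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gardy, Bouyer and Markey introduced the timeline semantics of Strategy Logic. They proved that the fragment SL[EG] is determined and has 2EXPTIME-complete model checking, and they asked whether the Boolean-goal fragment SL[BG] is decidable at all. We prove that model checking is 2EXPTIME-complete for SL[BG], and even for arbitrary prenex sentences with nested goals. We extend the determinacy theorem to a class of nested goals, with a necessary and sufficient condition on their Boolean combination. Finally, we show that the older "elementary" semantics is decidable but TOWER-complete, already for a subfragment of SL[EG] on a fixed three-state game.

## 1. Introduction

In Strategy Logic (SL), an existentially quantified strategy may depend on universally quantified ones. Three semantics differ in what its action at a history ρ may depend on:

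- **Classical:** the entire strategies quantified earlier.
- **Elementary** (or behavioural) [2]: the values along ρ of the strategies quantified earlier.
- **Timeline** [1]: the same values, together with the values of all universal strategies on strict prefixes of ρ.

The fragments considered here form a chain

SL[1G] ⊂ SL[AG] ⊂ SL[EG] ⊂ SL[BG] ⊂ SL[NG].

As in [1], we use their flat versions, which have a single quantifier prefix.

**Previous results.** Under the timeline semantics, Gardy, Bouyer and Markey [1] proved two facts about SL[EG]: exactly one of φ and ¬φ holds, and model checking is 2EXPTIME-complete. They asked whether SL[EG] is maximal for this complexity, and whether SL[BG] is decidable. To my knowledge both questions have remained open. The later Plan Logic [5] captures the conjunctive-goal and disjunctive-goal fragments, which lie inside SL[EG].

Under the classical semantics, model checking is TOWER-complete for SL[NG] [2] and for SL[BG] [3]. For SL[1G] the three semantics agree and the problem is 2EXPTIME-complete [1, 2]. A 2EXPTIME bound for SL[AG] was stated in [4], together with the claim that the classical and elementary semantics agree on it. That agreement was refuted in [1]. For quantified LTL, where there is a single timeline, De Giacomo and Perelli [6] determined the complexity of the analogues of the timeline and elementary semantics.

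**New results.** Theorem 1 answers both questions of [1], by extending the 2EXPTIME bound to all of SL[NG]. Theorem 2 extends the determinacy half of their theorem to nested goals. Theorem 3 shows that the 2EXPTIME bound depends on the timeline semantics: under the other two semantics, as defined in [1], even SL[AG] is TOWER-hard. In particular, the bound stated in [4] fails for these definitions.

**Sources of ideas.** Theorem 1 rests on viewing the timeline semantics as a branching game, in the sense of Mio and of Przybyłko and Skrzypczak [7]. The automata technique is the one used for such games and for synthesis in reactive environments [8]. Theorem 2 builds on the preorders of [1]. Theorem 3 uses the methods of hierarchical distributed synthesis [10, 11, 12], as does [6]. Its new ingredient is the encoding into SL[AG] in Section 6.3.

## 2. Definitions and statements

A game G has finite sets of agents Agt, actions Act and states Q, an initial state q₀, a labelling of states by propositions, and an explicitly given transition function Δ: Q × Act^Agt → Q.

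Let V = {x₁,…,x_ℓ} be the set of variables. A *move* is an element of M = Act^V. A *binding* is a map β: Agt → V, and we put Δ_β(q,m) = Δ(q, m∘β).

A *history* is a word in q₀Q\*. Including words that are not paths of G is harmless, since no formula inspects them and they are not prefixes of paths. A *valuation* χ assigns a move to each history. Equivalently, it assigns a strategy to each variable. The *β-successor* of ρ is ρ·Δ_β(last(ρ), χ(ρ)). Iterating it gives the *β-path* from ρ.

An SL[NG] *sentence* is φ = ℘ψ, where the prefix ℘ quantifies x₁,…,x_ℓ in this order and

ψ ::= p | ¬ψ | ψ∧ψ | ψ∨ψ | X_β ψ | ψ U_β ψ.

Formulas are evaluated at a history under a valuation. The operators X_β and U_β have their LTL meaning along the β-path, as do the derived operators F_β, G_β and R_β. The usual syntax with nested assignments translates into this one by marking each temporal operator with the binding in force. We write χ ⊨ ψ for truth at q₀.

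A *goal* is a formula whose temporal operators all carry the same binding. In SL[BG], ψ is a Boolean combination of goals. In SL[AG], it follows the grammar ξ ::= g | g∧ξ | g∨ξ, with g a goal.

Let w range over assignments of strategies to the universal variables. A *map* θ extends each w to a valuation θ(w). For an existential variable x_i, consider the action θ(w)(ρ)(x_i). The map is

- *classical* if this action depends only on the strategies that w gives to variables x_j with j < i;
- *elementary* if it depends only on w(ρ′)(x_j), for j < i and prefixes ρ′ of ρ, including ρ;
- *timeline* if it depends only on w(ρ′) for strict prefixes ρ′ of ρ, and on w(ρ)(x_j) for j < i.

The sentence holds in a given semantics if some map of that kind, a *witness*, satisfies θ(w) ⊨ ψ for all w. The sentence ¬φ is obtained by dualising ℘ and negating ψ. We call φ *determined* on G if exactly one of φ and ¬φ holds in the timeline semantics.

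**Theorem 1.** *Model checking SL[BG] and SL[NG] under the timeline semantics is 2EXPTIME-complete. It can be done in time*

$$(|G|\cdot|Act|^{\ell})^{O(1)}\cdot 2^{2^{O(|\varphi|)}}.$$

*If φ holds, it has a finite-state witness with $2^{2^{O(|\varphi|)}}$ memory states, a bound independent of G.*

For the second theorem, define *branch formulas* by

η ::= g | η∨η | α∧η | X_β η | α U_β η,

where g is a goal and α is propositional. The bindings may change under temporal operators.

Let I and J be disjoint finite sets, and let 𝓕 be a family of subsets of I∪J. An *instance* of 𝓕 is a sentence ℘𝓕((ψ_i)_{i∈I∪J}), in which ψ_i is a goal for i ∈ I and a branch formula for i ∈ J. Its quantifier-free part says that the set of indices of the true arguments belongs to 𝓕.

Call 𝓕 *(I,J)-semi-stable* if, for all s ⊆ I, all a,a′ ⊆ s∪J and all b,b′ ⊆ (I∖s)∪J,

a∪b ∈ 𝓕 and a′∪b′ ∈ 𝓕 imply a∪b′ ∈ 𝓕 or a′∪b ∈ 𝓕. (∗)

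For J = ∅ this is the semi-stability of [1], and the instances are the sentences of SL[EG].

**Theorem 2.** *Every instance of 𝓕 is determined on every game if and only if 𝓕 is (I,J)-semi-stable.*

Condition (∗) is preserved by complementation, and by disjunction with a fresh J-argument. Hence, for example, every sentence

℘ ( G_β(request → F_{β′} grant) ∧ majority(g₁,g₂,g₃) )

is determined.

An *existential block* is a maximal run of existential quantifiers. TOWER-hardness refers to elementary reductions [19].

**Theorem 3.**

1. *For each k ≥ 1, model checking SL[NG] sentences with k existential blocks under the elementary semantics is (k+1)-EXPTIME-complete.*
2. *Model checking SL[AG], SL[EG], SL[BG] and SL[NG] under the elementary semantics is TOWER-complete.*
3. *TOWER-hardness holds under both the elementary and the classical semantics, on one fixed game with three states and two actions. It holds for sentences ℘(g₁∧…∧g_a∧(g′₁∨…∨g′_b)) whose goals all have the form F_β p or ¬F_β p.*

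### Standard results used

- **(A)** Perfect-information games with Borel winning conditions are determined [14]. Parity games on arbitrary graphs are positionally determined [13].
- **(B)** A nondeterministic Büchi word automaton with N states can be converted to a deterministic parity automaton with 2^{O(N log N)} states and O(N) priorities. The time is polynomial in this bound and the alphabet size [15].
- **(C)** Parity games with N vertices and d priorities are solvable in time N^{O(1)} + 2^{O(d log d)} [16].
- **(D)** An alternating parity tree automaton with N states, d priorities and direction set D can be converted to a nondeterministic one with 2^{poly(N,d)} states and poly(N,d) priorities. The time is 2^{poly(N,d,|D|)} times a polynomial in the input size [17].
- **(E)** (Narrowing.) Take an alternating tree automaton with directions D×D′ and erase the D′-component of every direction in its transitions. The result accepts a tree over D exactly when the original accepts its lift to D×D′, that is, the tree whose labels ignore the D′-components [10].

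## 3. Proof of Theorem 1

Hardness is inherited from SL[EG] [1]. We prove the upper bound. Let n = |φ|, and let B be the set of bindings in ψ. We may assume B ≠ ∅.

### 3.1 Timeline maps as policies

A *record* is a word v = q₀m₀q₁…m_{t−1}q_t in q₀(MQ)\*. A valuation χ gives each history q₀…q_t a record, by taking m_i = χ(q₀…q_i).

At a record, two players build a move by choosing the actions of x₁,…,x_ℓ in order. Eve chooses for the existential variables and Adam for the universal ones. A *policy* for a player selects that player's actions as a function of the record and the actions already chosen there. A valuation *follows* a policy if it obeys the policy at the record of every history.

**Lemma 4.** *The sentence φ holds in the timeline semantics if and only if Eve has a policy such that every valuation following it satisfies ψ. The same is true for ¬φ, Adam and ¬ψ.*

*Proof.* Given a policy for Eve, each w has a unique extension that follows it. By induction on the history and then on the variable index, this extension has only timeline dependences.

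Conversely, let θ be a timeline map. Consider a record with state sequence ρ, and actions a₁,…,a_{i−1} already chosen there. Take any w that agrees with the universal entries of the record on the strict prefixes of ρ, and with the universal entries among a₁,…,a_{i−1} at ρ. Let Eve choose θ(w)(ρ)(x_i). This does not depend on the choice of w, and the valuations following this policy are exactly the θ(w).

The statement for ¬φ is symmetric. ∎

Call such a policy *winning*.

### 3.2 An automaton for counterexamples

We use the breakpoint construction of [9]. Put ¬ψ in negation normal form, and let Sub be its set of subformulas. An *automaton state* is a pair z = (S,O), where S ⊆ Sub and O is a set of until formulas in S. It is *accepting* if O = ∅. Let Z be the set of automaton states, so |Z| = 2^{O(n)}. The initial state is z₀ = ({¬ψ},∅).

A *choice* for (S,O) at q ∈ Q is a set H with S ⊆ H ⊆ Sub such that:

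- every literal in H is true at q;
- if ξ∧ξ′ ∈ H, then ξ,ξ′ ∈ H;
- if ξ∨ξ′ ∈ H or ξ U_β ξ′ ∈ H, then ξ ∈ H or ξ′ ∈ H;
- if ξ R_β ξ′ ∈ H, then ξ′ ∈ H.

For C ⊆ B, define δ((S,O),H,C) = (S′,O′) as follows. The set S′ consists of these formulas, for β ∈ C:

- ξ, whenever X_β ξ ∈ H;
- each ξ U_β ξ′ ∈ H with ξ′ ∉ H, which we call *postponed*;
- each ξ R_β ξ′ ∈ H with ξ ∉ H.

If O = ∅, then O′ is the set of until formulas in S′. Otherwise O′ is the set of postponed members of O. Note that δ(z,H,∅) = (∅,∅).

Put C(q,m,q′) = {β ∈ B : Δ_β(q,m) = q′}. A *run* on χ assigns to each history ρ an automaton state z_ρ and a choice H_ρ for it at last(ρ). It starts from z₀ and satisfies

z_{ρq′} = δ(z_ρ, H_ρ, C(last(ρ), χ(ρ), q′)).

A run is *accepting* if every infinite branch has infinitely many accepting states.

**Lemma 5.** *χ ⊨ ¬ψ if and only if χ has an accepting run.*

*Proof.* Suppose χ ⊨ ¬ψ. Let H_ρ be the set of subformulas true at ρ. The expansion laws for U and R show that this defines a run. If O is eventually always nonempty on a branch, then some formula ξ U_β ξ′ is postponed forever there. From that point on, the branch is a β-path on which the formula holds but ξ′ never does. This is impossible.

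Conversely, take an accepting run. By induction on formulas, each member of H_ρ is true at ρ. The only case that is not immediate is an until formula postponed forever along its β-path. After the next accepting state on that path, the formula enters O and never leaves. This contradicts acceptance. ∎

### 3.3 Refuting a fixed policy

For a policy f of Eve, define a Büchi game R(f) between Refuter and Pathfinder. It starts at (q₀,z₀). A round from (v,z), with q = last(v), has three steps.

1. Refuter picks actions for the universal variables. Together with f, they determine a move m.
2. Refuter picks a choice H for z at q. He loses if there is none.
3. Pathfinder picks β ∈ B. With q′ = Δ_β(q,m), the game continues from (vmq′, δ(z,H,C(q,m,q′))).

Refuter wins an infinite play if it has infinitely many accepting states.

**Lemma 6.** *The policy f is winning if and only if Pathfinder wins R(f).*

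*Proof.* By (A) and Lemma 5, it suffices to show that Refuter wins exactly when some valuation following f has an accepting run. Given such a valuation and run, he wins by copying them.

Conversely, fix a positional winning strategy for Refuter. The next position depends on β only through q′. So each history is reached by at most one position (v,z) consistent with the strategy. At a reached history, use the move, automaton state and choice that the strategy gives. At any other history, use arbitrary universal actions, the existential actions given by f, the state (∅,∅) and the choice ∅.

This defines a valuation following f and a run on it. Each branch either is a play won by Refuter or eventually stays in (∅,∅). So the run is accepting. ∎

### 3.4 Finding a policy

Eve's actions must not depend on Refuter's choices H, whereas Pathfinder's answers may. We therefore let Eve announce Pathfinder's answers to all choices at once.

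Define a perfect-information game P, starting at q₀. Round t, played from the state q_t, has three steps.

1. Eve and Adam build a move m_t in quantifier order.
2. Eve picks a function e_t: Z × 2^Sub → B.
3. Adam picks q_{t+1} ∈ Q.

Put C_t = C(q_t,m_t,q_{t+1}). A *thread* of the play is an infinite sequence z₀H₀z₁H₁… such that, for all t,

H_t is a choice for z_t at q_t, e_t(z_t,H_t) ∈ C_t, and z_{t+1} = δ(z_t,H_t,C_t).

Eve wins if no thread has infinitely many accepting states.

**Lemma 7.** *Eve wins P if and only if she has a winning policy.*

*Proof.* Let f be a winning policy. By Lemma 6 and (A), Pathfinder has a positional winning strategy (v,m,z,H) ↦ σ(v,m,z,H). Extend it arbitrarily to all such tuples. In P, let Eve build moves using f and announce e_t = σ(v_t,m_t,·,·), where v_t is the current record. The condition e_t(z_t,H_t) ∈ C_t says that Pathfinder's answer leads to q_{t+1}. So every thread is a play of R(f) consistent with σ, and has only finitely many accepting states.

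Conversely, fix a winning strategy for Eve in P. A record displays all of Adam's past decisions. So, if it arises under this strategy, it determines the whole preceding play. The strategy therefore induces a policy f, which we complete arbitrarily on other records. It also induces an announcement e_{v,m} for each record v and move m that arise.

Let Pathfinder answer e_{v,m}(z,H) in R(f). Each resulting infinite play gives a play of P consistent with Eve's strategy, together with a thread of that play. Hence Pathfinder wins, and f is winning by Lemma 6. ∎

It remains to solve P. Let round t emit a letter consisting of e_t, C_t and the propositions of ψ true at q_t. There are $2^{2^{O(n)}}$ letters. The threads are the runs of a nondeterministic Büchi word automaton with state set Z, and this automaton does not depend on G.

By (B), Eve's winning condition is recognised by a deterministic parity automaton with $2^{2^{O(n)}}$ states and $2^{O(n)}$ priorities. Its product with P has $|Q|\cdot|Act|^{\ell}\cdot 2^{2^{O(n)}}$ vertices. Now (C) gives the stated time bound.

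A positional winning strategy in the product gives a policy whose only memory is the state of the parity automaton. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

### 4.1 Subgames

Two opposing policies, started at a record v, generate a tree T of records. At each record v′ of T they build a move m, and the children of v′ are all the records v′mq′ with q′ ∈ Q. A *subgame at v* is given by a winning condition on T. It is *determined* if one player has a policy that wins against every policy of the other. The two players cannot both have one.

A branch of T is an infinite record. Its *side records* are the children of its nodes in T that do not lie on it.

**Lemma 8.** *Let κ be a Borel map from infinite records to {1,…,r}, and let W ⊆ {1,…,r}. Let μ(T) be the minimum of κ over the branches of T. At every record, the subgame in which Eve wins iff μ(T) ∈ W is determined.*

*Proof.* We use induction on r, the case r = 1 being trivial. By symmetry between the players, assume r ∉ W.

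For j ∈ W, let K_j be the condition min(j,μ(T)) ∈ W. It is determined at every record, by the induction hypothesis applied to min(j,κ). If j < j′ are in W, then K_{j′} implies K_j. Consequently, at each record, each player has a single *best* policy that wins all the K_j this player can win there.

Consider the ordinary game in which the players build moves as usual and Eve picks each next state. She wins the resulting branch π if j = κ(π) belongs to W and she can win K_j at every side record of π. This game is Borel, and hence determined.

Suppose Eve wins it. In the subgame, she follows her winning strategy along the branch it selects, and her best policy at every side record. With j = κ(π) ∈ W, every side tree T′ satisfies min(j,μ(T′)) ∈ W. Thus μ(T) ∈ W.

Suppose Adam wins it, with a strategy τ. Call a record *weak* if he can win some K_j there. On every branch, let him follow τ until the first weak record and then switch to his best policy. Assume for a contradiction that j = μ(T) ∈ W, attained on a branch π.

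- If π meets a weak record, the subtree at the first one has minimum j. That subtree satisfies every K_{j′}, which contradicts Adam's choice of policy.
- Otherwise π is consistent with τ. So Adam can win K_j at some side record of π, and he switches there. Its subtree T′ satisfies min(j,μ(T′)) ∉ W. Hence μ(T′) < j, again a contradiction. ∎

### 4.2 Sufficiency

For each branch formula η there is a Borel set L_η ⊆ (QM)^ω with the following property: η holds at a history iff some branch from that history, read as a sequence of states and moves, lies in L_η. This follows by induction on η.

- For a goal, require that every step follows its binding and that its LTL formula holds.
- For a disjunction, take the union.
- For α∧η, add a condition on the first state.
- For X_β η, require one β-step followed by a sequence in L_η.
- For α U_β η, require finitely many β-steps from states satisfying α, followed by a sequence in L_η.

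Fix an instance of an (I,J)-semi-stable family 𝓕. For an infinite record π, put c(π) = {i : π ∈ L_{ψ_i}}. Let out(T) be the union of c(π) over the branches of T. For a tree rooted at q₀, this is the set of true arguments.

Let s(v) be the set of i ∈ I such that every step of v follows the binding of ψ_i. (If ψ_i has no temporal operator, fix any binding for it.) The sets s(v′) of the children of v partition s(v). Every tree at v satisfies out(T) ⊆ s(v)∪J.

For a,a′ ⊆ s∪J, write a ≼_s a′ if

a∪b ∈ 𝓕 implies a′∪b ∈ 𝓕, for all b ⊆ (I∖s)∪J.

Condition (∗) says exactly that each of these preorders is total.

For b ⊆ (I∖s(v))∪J, let Γ(v,b) be the subgame at v in which Eve wins iff out(T)∪b ∈ 𝓕. We prove that **every Γ(v,b) is determined**, by induction on |s(v)|. By Lemma 4, the case Γ(q₀,∅) gives the desired result.

*Values.* Suppose the claim holds at v for all b, and put s = s(v). Let val(v) be a ≼_s-greatest set a such that Eve can force out(T) ≽_s a. Then Adam can force out(T) ≼_s val(v).

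This is trivial if val(v) is a top element. Otherwise, let a⁺ be a least element strictly above val(v). Choose b with a⁺∪b ∈ 𝓕 and val(v)∪b ∉ 𝓕. The condition of Γ(v,b) is then exactly out(T) ≽_s a⁺. Eve cannot force it, so Adam can force its negation.

*Base case: s(v) = ∅.* The preorder ≼ = ≼_∅ on subsets of J is compatible with union. If a ≼ a′, then a ≼ a∪a′ ≼ a′. By totality, one of two cases holds.

- If ∅ ≼ a∪a′, taking the union with a′ gives a′ ≼ a∪a′.
- If a∪a′ ≼ ∅, taking the union with a gives a∪a′ ≼ a.

So a∪a′ is always equivalent to a or to a′. The equivalence classes can therefore be numbered 1,…,r in such a way that union becomes minimum. Whether out(T)∪b ∈ 𝓕 depends only on the class of out(T). Lemma 8 applies, with κ(π) the class of c(π)∩J.

*Inductive step: s = s(v) ≠ ∅.* Consider the following ordinary game from v. The players build a move. If some child v′ has s(v′) = s, play continues at that child, which is unique. Otherwise play stops.

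Call all other children encountered the side records. Each of them has a strictly smaller set s(·), and hence has a value. Let c = c(π) if the play is an infinite record π, and c = ∅ if it stops. Eve wins if

b ∪ c ∪ ⋃{val(v′) : v′ a side record} ∈ 𝓕. (1)

This game is Borel, so one player wins it. In Γ(v,b), let that player follow the winning strategy along the play, and enforce the value at every side record.

Replacing each val(v′) in (1) by the actual outcome at v′ turns the left side into b∪out(T). The replacement can be done in finitely many steps.

- Side records with s(v′) = ∅ fall into finitely many groups, according to their pair (value, outcome). Replace one group at a time, using ≼_∅, which allows every context.
- Side records with s(v′) ≠ ∅ occur only in the last round of a finite play. For each of them, all other terms of (1) are disjoint from s(v′). So ≼_{s(v′)} applies.

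If the winner is Eve, every step preserves membership in 𝓕. If it is Adam, every step preserves non-membership. Hence Γ(v,b) is determined.

### 4.3 Necessity

We adapt the counterexample of [1]. If (∗) fails for s, there are a₀,a₁ ⊆ s∪J and b₀,b₁ ⊆ (I∖s)∪J such that a_c∪b_d ∈ 𝓕 iff c = d.

Take three agents with actions 0 and 1. From q₀, the game moves to a sink ⊥ if the first two agents agree. Otherwise it moves to one of two states, according to the first agent's action. From either of these, action c of the third agent leads to a sink ⊤_c.

Label ⊤_c by {p_i : i ∈ a_c} ∪ {p′_i : i ∈ b_c}, and label ⊥ by {p_i : i ∈ a₀} ∪ {p′_i : i ∈ b₁}.

Use the prefix ∃e∃e′∃x∀y and the bindings β = (e,e′,x) and β′ = (e′,e,y). Let ψ_i be X_βX_β p_i for i ∈ s, be X_{β′}X_{β′} p′_i for i ∈ I∖s, and be the disjunction of these two for i ∈ J.

If e and e′ agree at q₀, the set of true arguments is a₀∪b₁ ∉ 𝓕. Otherwise the two bindings lead to incomparable histories ρ and ρ′, and Eve wins iff x(ρ) = y(ρ′). A policy's action at one of these histories cannot depend on actions at the other. So Adam can defeat any policy of Eve by a mismatch. Eve can defeat any policy of Adam by choosing e ≠ e′ and matching. Neither φ nor ¬φ holds. ∎

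## 5. The upper bounds in Theorem 3

Write the prefix as ∀X₁∃Y₁…∀X_k∃Y_k∀X_{k+1}, where X₁ and X_{k+1} may be empty. Put U_j = Act^{X₁∪…∪X_j} and D_j = Q × U_j.

An elementary map is given by a tuple of trees t_j: D_j\* → Act^{Y_j}, for 1 ≤ j ≤ k. The actions of Y_j at the history q₀…q_t are t_j((q₀,u₀)…(q_t,u_t)), where u_i lists the actions of X₁∪…∪X_j at q₀…q_i. By lifting, we regard (t₁,…,t_j) as a single tree over D_j.

We construct alternating parity tree automata A_k,…,A₁ such that A_j accepts (t₁,…,t_j) iff this tuple extends to a witness.

Elementary maps are timeline maps, so Lemma 6 applies to them. We choose A_k so that its acceptance game is the game R(f), with Pathfinder as the accepting player. Its states are Q × U_{k+1} × Z, together with an initial state. Write u|_k for the restriction of u to X₁∪…∪X_k.

For each u ∈ U_{k+1}, the initial state sends a copy in state (q₀,u,z₀) in direction (q₀,u|_k). From state (q,u,z), on reading the existential actions y, let m be the move (u,y). The transition is

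$$\bigwedge_{H\text{ a choice for }z\text{ at }q}\ \bigvee_{\beta\in B}\ \bigwedge_{u'\in U_{k+1}}\big(\text{direction }(q',u'|_k),\ \text{state }(q',u',z')\big),$$

where q′ = Δ_β(q,m) and z′ = δ(z,H,C(q,m,q′)). A branch is accepted if its Z-component is accepting only finitely often. This automaton has exponential size, and it is correct by Lemma 6.

To pass from A_j to A_{j−1}, make A_j nondeterministic by (D), project away the Y_j-labels, and narrow the directions to D_{j−1} by (E). The result accepts (t₁,…,t_{j−1}) iff A_j accepts (t₁,…,t_j) for some t_j, as required.

All alphabets and direction sets have exponential size, and each step costs one exponential. So A₁ has k-fold exponential size. By (D) and (C), its nonemptiness is decidable in (k+1)-fold exponential time. When k is part of the input, the same algorithm gives membership in TOWER. ∎

## 6. The lower bounds in Theorem 3

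### 6.1 A problem on words

Consider a prefix over Boolean variables. A *word* gives each variable a bit at each time t ≥ 0. A *profile* determines the sequence of each existential variable from the sequences of the universal variables that precede it. It is *causal* if the bit at time t depends only on bits at times ≤ t. A profile *realises* a property if all its words have that property.

A *monitor* has Boolean latches h₁,…,h_r, initially 0. It also has propositional formulas Upd₁,…,Upd_r and Err over the variables and latches. The value of h_i at time t+1 is that of Upd_i at time t. The monitor accepts a word if Err never holds.

Put exp₁(n) = 2ⁿ and exp_{k+1}(n) = 2^{exp_k(n)}. The next lemma is a form of the classical lower bound for hierarchical synthesis [11, 12]. We prove it in the form we need.

**Lemma 9.** *Let A be an alternating one-tape machine with binary branching, and let x be an input with |x|+2 ≤ 2ⁿ. Suppose all computations on x halt and use fewer than exp_k(n) cells. In time polynomial in k, n, |A| and |x|, one can construct a monitor and a prefix with k existential blocks, ending in a universal block, such that*

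*A accepts x iff some causal profile realises acceptance by the monitor.*

*If A is deterministic, the same equivalence holds for arbitrary profiles.*

*Proof.* Put N₀ = 2ⁿ and $N_i=N_{i-1}2^{N_{i-1}}$, so that N_{k−1} ≥ exp_k(n). The prefix is

∀a ∃Y_k ∀s_{k−1} ∃Y_{k−1} … ∀s₁ ∃Y₁ ∀s₀.

Let t_i be the first time at which s_i = 1, or ∞ if there is none. Put t′₀ = t₀+N₀.

For 1 ≤ i < k, the block Y_i runs a binary counter from time t_i, least significant bit first. Its variables are a flag f_i marking the start of each number, a bit b_i, and a carry c_i. Let t′_i be the first overflow, that is, the least t > t_i with f_i(t) ∧ b_i(t−1) ∧ c_i(t−1). When t_i < ∞, the monitor checks two conditions.

1. We have f_i(t_i) = 1, and b_i = 0 from t_i until just before the next flag. For t ≥ t_i, we have c_i(t) = 1 if f_i(t) = 1, and c_i(t) = b_i(t−1) ∧ c_i(t−1) otherwise.
2. Suppose t = t_{i−1} ≥ t_i and t′ = t′_{i−1} < ∞. Then f_i(t′) = f_i(t) and b_i(t′) = b_i(t) ⊕ c_i(t). Moreover, if f_i(t) = 1, there is no flag strictly between t and t′.

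The block Y_k encodes a sequence of symbols u(0)u(1)…, intended to be #C₀#C₁…, with each #C_j of length N_{k−1}. In a configuration C_j, the scanned cell also carries the control state and a *choice bit*, which selects the next transition. Halting configurations repeat.

Apart from its choice bit, each symbol of the next configuration is given by a fixed function, called next, of the three symbols around the same position in the current one. With t = t_{k−1} and t′ = t′_{k−1}, the monitor checks three further conditions.

3. The sequence u starts with # and the initial configuration, padded with blanks up to the next #. If t = 0 and t′ < ∞, the second # occurs at time t′.
4. If t′ < ∞, then u(t′+1), with its choice bit erased, equals next(u(t),u(t+1),u(t+2)).
5. No symbol carries the rejecting state. Whenever u(τ) carries a universal state, its choice bit is a(τ).

These checks need an n-bit counter for t′₀, a constant number of latches per level, storage for three symbols, and a recogniser for the initial configuration. So the monitor has polynomial size.

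If A accepts, let every counter run correctly and let Y_k follow an accepting strategy of A. This profile is causal, and the monitor accepts all its words.

Conversely, suppose a profile, causal or not, realises acceptance. We claim that t_i < ∞ implies t′_i = t_i+N_i in all its words. This is true for i = 0.

For i > 0, fix the universal variables preceding Y_i. This fixes the sequences of Y_i. We can still give t_{i−1} any value t ≥ t_i, and by induction t′_{i−1} = t+N_{i−1}. So condition 2 holds for every such pair (t, t+N_{i−1}). Together with condition 1, it forces a correct counter of width N_{i−1} starting from zero. Its first overflow is at t_i+N_i, which proves the claim.

In the same way, u does not depend on s_{k−1}. So conditions 3 and 4 force u to encode a computation of A. By condition 5, this computation is not rejecting. This settles the deterministic case.

If the profile is causal, an opponent can select each universal transition, knowing all earlier configurations and choice bits. He does so by holding a constant while the current configuration is written. Every resulting computation accepts, so A accepts x. ∎

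Alternating space exp_k(poly) equals (k+1)-EXPTIME [18]. So the problem in Lemma 9 is (k+1)-EXPTIME-hard for fixed k. With k unbounded it is TOWER-hard, already for deterministic machines.

### 6.2 The fixed game, and nested goals

The game G⋆ has five agents, actions 0 and 1, an initial state q, and two sinks *hit* and *miss*. The proposition p holds only at *hit*. From q, the actions (a,b,c,d,e) lead to

- *hit*, if c ≠ NAND(a,b) or d = 1;
- otherwise *miss*, if e = 1;
- otherwise q.

Only the actions at the histories q^{t+1} matter, and they form a word. Thus elementary witnesses correspond to causal profiles, and classical witnesses to arbitrary profiles. To pass from a witness to a profile, fix the universal actions at all other histories to 0.

Add two variables o and o′ to the last existential block. Write [d,e] for the binding (o,o,o′,d,e). The goal

Const = ¬F_{[o,o]} p

holds exactly when o = 0 and o′ = 1 at all times. In that case the [o,o]-path is q^ω, and X_{[y,o]} p holds at time t exactly when y(t) = 1.

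Take an instance from Lemma 9, and add its latches to the final universal block. Acceptance by the monitor is then expressed by

( ⋀_i ¬h_i ∧ G ⋀_i (Upd_i ↔ X h_i) ) → G ¬Err.

Give these temporal operators the binding [o,o], replace each variable y by X_{[y,o]} p, and conjoin Const. The result is an SL[NG] sentence with k existential blocks. It holds in G⋆ under the elementary semantics iff A accepts x. This completes the proof of Theorem 3(1).

### 6.3 Removing the nesting

A goal in G⋆ stops observing the variables when its path leaves q. We must therefore compare consecutive times using only first occurrences of events.

Start again from Lemma 9, but now put the latches in a new final existential block. Call the resulting prefix ℘′. Acceptance by the monitor is realisable iff the following property is realisable for ℘′:

Spec = ι ∧ G ⋀_j (α_j → X γ_j).

Here ι = ⋀_i ¬h_i, and the pairs (α_j,γ_j) are (Upd_i, h_i), (¬Upd_i, ¬h_i) and (Err, false). This holds for causal and for arbitrary profiles, since the latch values are causally determined by the word.

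For propositional formulas α and α′, let ⟨α ≤ α′⟩ mean that α holds at some time, and that α′ does not hold strictly before the first such time.

Extend the prefix to ℘′ ∀mark (∀pick_j)_j ∃stop. Put call_j = pick_j ∧ ¬γ_j and call = ⋁_j call_j. Define

Θ = ⟨ι ≤ true⟩ ∧ ¬⟨stop ≤ mark⟩ ∧ ( ¬⟨call ≤ stop⟩ ∨ ⋁_j ⟨call_j ≤ mark∧α_j⟩ ).

To refute Spec, Adam marks a time at which α_j holds and then calls at a time at which γ_j fails. Eve may stop him, but only after his mark. This forces the call to come exactly one step after the mark.

**Lemma 10.** *Spec is realisable if and only if Θ is. This holds both for causal profiles and for arbitrary profiles.*

*Proof.* Take a profile realising Spec. Let stop hold at time t iff mark held at some time before t. The first two conjuncts of Θ are then true.

Suppose the third is false. Then there is a first call, say call_j at time t′, and stop is false before t′. Since ⟨call_j ≤ mark∧α_j⟩ is false, mark∧α_j holds at some time t < t′. But stop holds at t+1, so t′ = t+1. Thus α_j holds at t and γ_j fails at t+1, contradicting Spec.

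Conversely, take a profile realising Θ. The variables of ℘′ do not depend on mark or on any pick_j, so the profile restricts to a profile for ℘′. The first conjunct gives ι at time 0.

Suppose that in one of its words α_j holds at t and γ_j fails at t+1. Let mark hold only at t, let pick_j hold only at t+1, and let the other pick variables never hold. The second conjunct forces stop to be false up to and including time t. Hence ⟨call ≤ stop⟩ is true. The disjunct for j is false, because mark∧α_j holds at t. The other disjuncts are false, because their calls never occur. This contradicts Θ. ∎

It remains to express Θ by goals. Add o and o′ to the last existential block, the one containing stop. Take a NAND circuit computing all the propositional formulas that occur in Θ, and add one variable per gate to the same block.

Conjoin Const. For each gate c = NAND(a,b), also conjoin the goal

¬F_{(a,b,c,o,o)} p.

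Given Const, this goal says exactly that the gate equation holds at all times. The last block follows all universal variables, so the gate values can be computed there, and causally if the rest of the profile is causal.

Finally, replace each ⟨α ≤ α′⟩ by F_{[d,e]} p, where the variables d and e carry the values of α and α′. Given the preceding conjuncts, the two are equivalent, because d takes priority over e in G⋆.

The resulting sentence has polynomial size and has the form stated in Theorem 3(3). It holds in G⋆ under the elementary semantics iff A accepts x. For deterministic A, the same is true under the classical semantics. This proves Theorem 3(3).

These sentences belong to SL[AG], and SL[AG] ⊆ SL[EG] [1]. Together with Section 5, this proves Theorem 3(2). ∎

## 7. What remains open

The last reduction adds two existential blocks. So, under the elementary semantics, SL[AG] with k ≥ 3 existential blocks is (k−1)-EXPTIME-hard and lies in (k+1)-EXPTIME. We have not determined the exact level. The reduction also uses both conjunction and disjunction. For purely conjunctive or purely disjunctive goals, Section 5 gives decidability under the elementary semantics, but we do not know the exact complexity.
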